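\documentclass{amsart}
\usepackage{amsthm,amssymb,amsmath,mathrsfs,hyperref}
\numberwithin{equation}{section}

\makeatletter
\newtheorem*{rep@theorem}{\rep@title}
\newenvironment{repthm}[1]{\def\rep@title{Theorem \ref{#1}}\begin{rep@theorem}}{\end{rep@theorem}}
\makeatother

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exmpl}[thm]{Example}
\newtheorem{quest}[thm]{Question}
\newtheorem*{blankdfn}{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\HOM}{\mathbb{H}\mathrm{om}}
\newcommand{\FR}{\mathfrak}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\E}{\mathscr{E}}

\begin{document}

\title{Lifting Traces through Group Factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

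\begin{abstract}
We exhibit a trace on $C^*(\F_4)$ that lifts through every II$_1$-factor, uniquely up to weak approximate unitary equivalence, and yet lifts through $\ell^1(G)$ for no discrete group $G$. In fact, the associated finitely generated subalgebra of the hyperfinite II$_1$-factor has no nonzero homomorphism into any unconditional convolution algebra of a group or a measured equivalence relation. It follows that the traces with an absolutely convergent lift form a meagre set. This settles the $\ell^1$ version of the question whether every separable II$_1$-factor embeds into a group factor. We do not settle that question itself, but we reduce it to a uniform bound on numbers of Fourier coefficients. We also show that traces never classify homomorphisms into a crossed product by a group containing $\F_2$.

\smallskip
\noindent\textbf{Keywords.} II$_1$-factor, group von Neumann algebra, trace, approximate unitary equivalence, unconditional completion, property (T).
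\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the existence and uniqueness of $*$-homomorphisms with a prescribed trace, when the target is a II$_1$-factor built from a group or an equivalence relation. For a separable unital $C^*$-algebra $\FR{A}$ and a II$_1$-factor $M$, Atkinson \cite{atkinson} studied the space $\HOM_w(\FR{A},M)$ of unital $*$-homomorphisms $\FR{A}\to M$ modulo approximate unitary equivalence in $\|\cdot\|_2$, together with the map
\[\alpha_{(\FR{A},M)}:\HOM_w(\FR{A},M)\to T(\FR{A}),\qquad [\pi]\mapsto\tau\circ\pi,\]
into the trace space. This map is injective when $M$ is the hyperfinite factor $R$. In general it is neither injective nor surjective (Theorem 3.7 and Examples 3.11 and 3.15 of \cite{atkinson}).

\begin{blankdfn}
A \emph{lift} of $T\in T(\FR{A})$ through a tracial von Neumann algebra $(M,\tau)$ is a unital $*$-homomorphism $\pi:\FR{A}\to M$ with $T=\tau\circ\pi$. A trace on $C^*(\F_n)$ \emph{lifts through} $\ell^1(G)$ if it has a lift through $L(G)$ that sends each free generator to an element with absolutely summable Fourier coefficients.
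\end{blankdfn}

By Ozawa's theorem \cite{ozawa}, no single separable factor admits lifts of all traces. One may still hope that the class of group factors does. This is the question of Chifan, Drimbe and Ioana \cite[Remark 1.1]{cdi}: does every separable II$_1$-factor embed into a group factor? Ma \cite{ma} recently showed that ultraproduct II$_1$-factors do not, by an argument that uses their nonseparability.

If the lift is required to land in the group ring $\C[G]$, there is a classical arithmetic obstruction: idempotents in $\C[G]$ have rational trace \cite{zalesskii}. For $\ell^1(G)$, obstructions of this kind are available for groups satisfying the Bost conjecture \cite{bcm}. They fail for reduced group $C^*$-algebras \cite{yu}, and they say nothing about equivalence relations. Our main theorem gives an analytic obstruction that applies to every group and every equivalence relation. Unconditional convolution algebras are defined in Definition \ref{unc}; the basic example is $\ell^1(G)$.

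\begin{repthm}{main}
There is a $*$-subalgebra $\mathscr{A}_0\subset R$, generated by four unitaries, such that every algebra homomorphism from $\mathscr{A}_0$ into an unconditional convolution algebra is zero.
\end{repthm}

\noindent The homomorphism is not assumed to be unital or continuous, nor to preserve adjoints or traces. The four unitaries define a trace on $C^*(\F_4)$ with exactly one preimage under $\alpha_{(C^*(\F_4),L(G))}$ for every ICC group $G$. No representative of that preimage has absolutely convergent Fourier series (Corollary \ref{t0}). The absence of such a lift is in fact typical.

\begin{repthm}{meagre}
For $4\le n<\infty$, the traces on $C^*(\F_n)$ that lift through $\ell^1(G)$ for some group $G$ form a meagre subset of $T(C^*(\F_n))$. The hyperlinear ones form a meagre subset of the hyperlinear traces.
\end{repthm}

The proof of Theorem \ref{main} compares two descriptions of the Fourier coefficients of words of length $2m$ in a fixed pair of operators. Cutting each word in half writes these coefficients as sums of elementary tensors. A relation in $\mathscr{A}_0$ gives a second such expression after a generic unitary change of coordinates. The two are compatible only if there is cancellation of size exponential in $m$. Since this happens for infinitely many $m$, it contradicts Fekete's lemma.

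This argument falls short of answering the question in \cite{cdi}; Remark \ref{limit} explains why. For that question we prove a uniform boundedness principle.

\begin{blankdfn}
An element of $L(G)$ is \emph{$K$-sparse} if it has at most $K$ nonzero Fourier coefficients. A trace on $C^*(\F_n)$ is \emph{$(\varepsilon,K)$-sparse} if it has a lift through some $L(G)$ that sends each free generator to within $\varepsilon$, in $\|\cdot\|_2$, of a $K$-sparse contraction.
\end{blankdfn}

\begin{repthm}{uniform}
The following are equivalent:
\begin{enumerate}
\item every separable II$_1$-factor embeds into a group factor;
\item for all $n$ and $\varepsilon>0$ there is a $K$ such that every trace on $C^*(\F_n)$ is $(\varepsilon,K)$-sparse;
\item for all $n$ and $\varepsilon>0$ there is a $K$ such that the $(\varepsilon,K)$-sparse traces are weak-$*$ dense in $T(C^*(\F_n))$.
\end{enumerate}
\end{repthm}

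\noindent Even a positive answer for separable subfactors of $R^\U$ would force such a bound for tuples of unitary matrices, independently of their size (Corollary \ref{matrices}).

We then turn to uniqueness. Injectivity of $\alpha_{(\FR{A},M)}$ for all $\FR{A}$ does not characterize $R$. It also holds for existentially closed factors, by the HNN extension version of the argument that their automorphisms are approximately inner (see \cite{fghs}). It does, however, characterize $R$ within many classical families (Corollary \ref{tits}), because of the following theorem.

\begin{repthm}{forget}
Let $M$ be a separable II$_1$-factor. Suppose that $M=B\rtimes G$ for a trace-preserving action of a group $G\supset\F_2$, or that $M$ has a Cartan subalgebra whose equivalence relation contains the orbits of a free action of $\F_2$. Then $\alpha_{(C^*_r(\F_{32}),M)}$ is not injective.
\end{repthm}

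The sections are arranged as follows. \textbf{\S\ref{prelim} Preliminaries:} We define unconditional convolution algebras and record three lemmas. \textbf{\S\ref{absolute} Absolutely Convergent Lifts:} We construct $\mathscr{A}_0$ and prove Theorems \ref{main} and \ref{meagre}. \textbf{\S\ref{uniformity} Uniformity:} We use property (T) to prove Theorem \ref{uniform}. \textbf{\S\ref{uniqueness} Failure of Uniqueness:} We prove Theorem \ref{forget}. \textbf{\S\ref{oq} Open Questions:} We list what remains.

\section{Preliminaries}\label{prelim}

Throughout, groups are discrete, $\U$ is a free ultrafilter on $\mathbb{N}$, and $g_1,\dots,g_n$ are the free generators of $\F_n$. A trace is \emph{hyperlinear} if it lifts through $R^\U$. On $C^*(\F_n)$ these are exactly the weak-$*$ limits of normalized traces of finite dimensional representations.

\subsection{Convolution Algebras}

Let $\mathcal{G}$ be a discrete groupoid, such as a group, or a countable nonsingular measured equivalence relation. In the second case, functions are measurable and pointwise statements hold almost everywhere. Given a $\mathbb{T}$-valued $2$-cocycle $\sigma$ on $\mathcal{G}$, put
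\[(a*b)(\gamma)=\sum_{\gamma'\gamma''=\gamma}\sigma(\gamma',\gamma'')a(\gamma')b(\gamma''),\]
and write $a\star b$ for the same sum with $\sigma=1$.

\begin{dfn}\label{unc}
An \emph{unconditional convolution algebra} is a normed space $\E$ of complex functions on $\mathcal{G}$, with product $*$, such that
\begin{enumerate}
\item if $a\in\E$ and $|b|\le|a|$ pointwise, then $b\in\E$ and $\|b\|_\E\le\|a\|_\E$;
\item if $a,b\in\E$, then $|a|\star|b|\in\E$ and $\big\||a|\star|b|\big\|_\E\le\|a\|_\E\|b\|_\E$.
\end{enumerate}
\end{dfn}

\noindent This is a variant of Lafforgue's unconditional completions \cite{lafforgue}.

\begin{exmpl}\label{examples}
The following are unconditional convolution algebras:
\begin{enumerate}
\item $\ell^1(G)$, its twisted versions, and matrix algebras over them;
\item the elements $x\in L(G)$ such that convolution by $|\hat{x}|$ is bounded on $\ell^2(G)$;
\item the matrices $(a_{ij})_{i,j\in I}$ such that $(|a_{ij}|)$ is bounded on $\ell^p(I)$, for fixed $1\le p\le\infty$;
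\item the kernels on a measured equivalence relation whose absolute row and column sums are essentially bounded.
\end{enumerate}
\end{exmpl}

For a finite tuple $a=(a_i)_{i\in I}$ in $\E$, define the function
\[q(a)=\Big(\sum_i|a_i|^2\Big)^{1/2}.\]
It belongs to $\E$, being dominated by $\sum_i|a_i|$. We identify $\C^I\otimes\C^J$ with the $I\times J$ matrices, and write $\|\cdot\|_{S_1}$ and $\|\cdot\|_{S_2}$ for the unnormalized trace and Hilbert--Schmidt norms.

\begin{lem}\label{product}
Let $a=(a_i)_{i\in I}$ and $b=(b_j)_{j\in J}$ be finite tuples in $\E$, and let $z(\gamma)$ be the matrix $\big((a_i*b_j)(\gamma)\big)_{i,j}$. Then
\[\|z(\gamma)\|_{S_2}\le\|z(\gamma)\|_{S_1}\le\big(q(a)\star q(b)\big)(\gamma).\]
\end{lem}

\begin{proof}
We have $z(\gamma)=\sum_{\gamma'\gamma''=\gamma}\sigma(\gamma',\gamma'')\,a(\gamma')\otimes b(\gamma'')$. The term indexed by $(\gamma',\gamma'')$ has trace norm $q(a)(\gamma')\,q(b)(\gamma'')$.
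\end{proof}

\subsection{Entangling Unitaries}

A random unitary sends every elementary tensor far from the elementary tensors. This is known in quantum information theory \cite{entangler,minent}, and inequality \eqref{kashin} below is in the spirit of Kashin's decomposition \cite{kashin}. We include the standard net argument.

\begin{lem}\label{entangle}
For every $D\ge64$ there is a unitary $Q$ on $\C^D\otimes\C^D$ such that
\begin{equation}\label{kashin}
\|\xi\|_{S_2}\le2D^{-1/4}\big(\|\xi\|_{S_1}+\|Q\xi\|_{S_1}\big)\quad\text{for all }\xi\in\C^D\otimes\C^D.
\end{equation}
\end{lem}

\begin{proof}
Let $Q$ be Haar distributed and put $s=(32/D)^{1/2}$. For fixed unit vectors $\xi,\eta$, the probability that $|\langle Q\xi,\eta\rangle|>s$ is $(1-s^2)^{D^2-1}\le e^{-31D}$. The unit sphere of $\C^D$ has a $\frac18$-net $\mathcal{N}$ with at most $17^{2D}$ points, and $17^{8D}\le e^{23D}$. Hence some $Q$ satisfies
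\[|\langle Q(a\otimes b),c\otimes d\rangle|\le s\quad\text{for all }a,b,c,d\in\mathcal{N}.\]
Let $\mu$ be the supremum of the left side over all unit vectors. Replacing the four vectors by points of $\mathcal{N}$ one at a time gives $\mu\le s+4\mu/8$. So $\mu\le2s\le12D^{-1/2}$. The singular value decompositions of $\xi$ and $Q\xi$ now give
\[\|\xi\|_{S_2}^2=\langle Q\xi,Q\xi\rangle\le12D^{-1/2}\|\xi\|_{S_1}\|Q\xi\|_{S_1}.\]
The arithmetic-geometric mean inequality yields \eqref{kashin}.
\end{proof}

\subsection{Ultraproducts}

\begin{lem}\label{ultra}
Let $G=\prod_\U G_k$ be the algebraic ultraproduct of a sequence of groups. Then $L(G)\subset\prod_\U L(G_k)$ in a trace-preserving way. Let $x=(x_k)_\U$, where the $x_k\in L(G_k)$ are uniformly bounded.
\begin{enumerate}
\item If every $x_k$ is $K$-sparse, then $x$ is a $K$-sparse element of $L(G)$.
\item If $\|\hat{x}_k\|_{\ell^1}\le C$ for every $k$, then $x\in L(G)$ and $\|\hat{x}\|_{\ell^1}\le C$.
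\end{enumerate}
\end{lem}

\begin{proof}
The unitaries $(u_{h_k})_\U$ form a representation of $G$ whose trace vanishes off the identity. This gives the inclusion.

\noindent(1): Write $x_k=\sum_{l=1}^Kc_{k,l}u_{h_{k,l}}$ with bounded coefficients. Then $x=\sum_l(\lim_\U c_{k,l})\,(u_{h_{k,l}})_\U$. Note that any bound on $\sum_l|c_{k,l}|$ passes to the limit.

\noindent(2): Let $x_k^{(K)}$ be the sum of the $K$ largest terms in the Fourier series of $x_k$. The other coefficients have modulus at most $C/K$, so $\|x_k-x_k^{(K)}\|_2^2\le C^2/K$. By (1), $x$ is a $\|\cdot\|_2$-limit of elements of $\C[G]$ of $\ell^1$-norm at most $C$. Fatou's lemma finishes the proof.
\end{proof}

\section{Absolutely Convergent Lifts}\label{absolute}

\subsection{The Algebra}

Realize $R$ as the crossed product of $\bigotimes_{k\in\Z}\mathbb{M}_2$ by the shift; this is the hyperfinite II$_1$-factor by \cite{connes}. Let $e^{(k)}_{ab}$, for $a,b\in\{0,1\}$, be the matrix units at site $k$, and put $e_{ab}=e^{(0)}_{ab}$. Let $S$ be the canonical unitary, so that $Se^{(k)}_{ab}S^*=e^{(k+1)}_{ab}$. For words $w,w'\in\{0,1\}^n$, write
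\[e_{w,w'}=e^{(0)}_{w_1w'_1}e^{(1)}_{w_2w'_2}\cdots e^{(n-1)}_{w_nw'_n}.\]

For $j\ge1$ put $m_j=6j^2$, and let $Q_j$ be given by Lemma \ref{entangle} with $D=2^{m_j}$. We index the entries of $Q_j$ by words of length $2m_j$, the two halves of a word corresponding to the two tensor factors. Define
\[U_j=\sum_{w,w'\in\{0,1\}^{2m_j}}(Q_j)_{w,w'}\,e_{w',w},\qquad p_j=e_{00}^{(-1)}\cdots e_{00}^{(-j+1)}e_{11}^{(-j)}.\]
The $U_j$ are unitaries supported on nonnegative sites. The $p_j$ are orthogonal projections supported on negative sites, and $\sum_j\tau(p_j)=\sum_j2^{-j}=1$. So
\[V=\sum_{j\ge1}p_jU_j\]
is a unitary in $R$.

\begin{dfn}
Let $X=e_{01}+e_{10}$ and $Z=e_{00}-e_{11}$. Let $\mathscr{A}_0$ be the $*$-algebra generated by $X,Z,S,V$; no closure is taken. Let $\pi_0:C^*(\F_4)\to R$ send $g_1,g_2,g_3,g_4$ to $X,Z,S,V$, and put $T_0=\tau\circ\pi_0$.
\end{dfn}

The algebra $\mathscr{A}_0$ contains the set $\Sigma=\{e_{00},e_{01},e_{10},e_{11},S,S^*,V\}$. For $a\in\{0,1\}$ put $x_a=e_{a0}S$, and for $w\in\{0,1\}^n$ put $x_w=x_{w_1}\cdots x_{w_n}$.

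\begin{lem}\label{relations}
The following hold in $\mathscr{A}_0$.
\begin{enumerate}
\item $\sum_{w\in\{0,1\}^n}x_wx_w^*=1$ for every $n\ge1$.
\item $U_j$ is a sum of $2^j$ products, each of $6j+1$ elements of $\Sigma$.
\item $U_jx_w=\sum_{w'}(Q_j)_{w,w'}\,x_{w'}$ for every $w\in\{0,1\}^{2m_j}$.
\end{enumerate}
\end{lem}

\begin{proof}
Moving the shifts to the right gives $x_w=e_{w,0\cdots0}S^n$ for $w$ of length $n$. Statements (1) and (3) follow at once.

For (2), given $w\in\{0,1\}^j$, let
\[v_w=(S^*e_{w_10})\cdots(S^*e_{w_{j-1}0})(S^*e_{w_j1})S^j=e^{(-1)}_{w_10}\cdots e^{(-j+1)}_{w_{j-1}0}e^{(-j)}_{w_j1}.\]
Each of $v_w$ and $v_w^*$ is a product of $3j$ elements of $\Sigma$. We have $v_w^*v_w=p_j$ and $\sum_wv_wv_w^*=1$, and $v_w$ commutes with $U_j$. Therefore
\[\sum_wv_wVv_w^*=\sum_wv_wU_jv_w^*=U_j.\qedhere\]
\end{proof}

\noindent Thus $U_j$ is built from words of length $O(j)$, while it acts on words of length $12j^2$.

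\subsection{The Obstruction}

\begin{thm}\label{main}
There is a $*$-subalgebra $\mathscr{A}_0\subset R$, generated by four unitaries, such that every algebra homomorphism from $\mathscr{A}_0$ into an unconditional convolution algebra is zero.
\end{thm}

\begin{proof}
Let $\mathscr{A}_0$ be as above, and suppose that $\varphi:\mathscr{A}_0\to\E$ is a nonzero homomorphism. Choose $C\ge1$ with $\|\varphi(y)\|_\E\le C$ for all $y\in\Sigma$. Put
\[f_n=q\big((\varphi(x_w))_{w\in\{0,1\}^n}\big),\qquad\omega_n=\|f_n\|_\E.\]

\noindent\textbf{The growth rate exists.} Since $x_{ww'}=x_wx_{w'}$, Lemma \ref{product} gives $f_{m+n}\le f_m\star f_n$. Hence $\omega_{m+n}\le\omega_m\omega_n$. Also $\varphi(1)$ is a nonzero idempotent, and $|\varphi(x_w)|\le f_n$ for $w$ of length $n$. By Lemma \ref{relations}(1),
\[1\le\|\varphi(1)\|_\E\le\sum_{w\in\{0,1\}^n}\|\varphi(x_w)\|_\E\,\|\varphi(x_w^*)\|_\E\le2^n\omega_nC^{2n}.\]
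By Fekete's lemma, the limit
\[h=\lim_{n\to\infty}\frac1n\log\omega_n\]
exists. It is finite, since $h\ge-\log(2C^2)$.

\noindent\textbf{Cancellation at length $2m_j$.} Fix $j$ and write $m=m_j$. For $\gamma\in\mathcal{G}$, consider the $2^m\times2^m$ matrix
\[z(\gamma)=\Big(\big(\varphi(x_w)*\varphi(x_{w'})\big)(\gamma)\Big)_{w,w'\in\{0,1\}^m}.\]
Then $\|z(\gamma)\|_{S_2}=f_{2m}(\gamma)$, and Lemma \ref{product} gives
\begin{equation}\label{first}
\|z(\gamma)\|_{S_1}\le(f_m\star f_m)(\gamma).
\end{equation}
By Lemma \ref{relations}(3),
\[Q_jz(\gamma)=\Big(\big((\varphi(U_j)*\varphi(x_w))*\varphi(x_{w'})\big)(\gamma)\Big)_{w,w'\in\{0,1\}^m}.\]
Lemma \ref{product}, with a first tuple of length one, gives $q\big((\varphi(U_j)*\varphi(x_w))_w\big)\le|\varphi(U_j)|\star f_m$. Applying it once more,
\begin{equation}\label{second}
\|Q_jz(\gamma)\|_{S_1}\le\big(|\varphi(U_j)|\star f_m\star f_m\big)(\gamma).
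\end{equation}
Inserting \eqref{first} and \eqref{second} into \eqref{kashin}, we obtain the pointwise inequality
\[f_{2m}\le2^{1-m/4}\big(f_m\star f_m+|\varphi(U_j)|\star f_m\star f_m\big).\]
By Lemma \ref{relations}(2), $\|\varphi(U_j)\|_\E\le2^jC^{6j+1}$. Taking norms,
\begin{equation}\label{drop}
\omega_{2m_j}\le2^{1-m_j/4}\big(1+2^jC^{6j+1}\big)\,\omega_{m_j}^2.
\end{equation}

\noindent\textbf{Conclusion.} Take logarithms in \eqref{drop}, divide by $2m_j=12j^2$, and let $j\to\infty$. We get $h\le h-\frac18\log2$, which is impossible since $h$ is finite.
\end{proof}

\begin{cor}\label{t0}
For every II$_1$-factor $M$, the trace $T_0$ has exactly one preimage under $\alpha_{(C^*(\F_4),M)}$. There is no group $G$ such that $T_0$ lifts through $\ell^1(G)$.
\end{cor}

\begin{proof}
The lifts of $T_0$ through a tracial von Neumann algebra are the maps $\iota\circ\pi_0$, where $\iota$ is a trace-preserving embedding of $W^*(\mathscr{A}_0)=R$. Every II$_1$-factor contains $R$, uniquely up to weak approximate unitary equivalence (see the proof of Theorem 3.17 of \cite{atkinson}). A lift through $\ell^1(G)$ would restrict to a unital homomorphism $\mathscr{A}_0\to\ell^1(G)$.
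\end{proof}

\noindent By Example \ref{examples}(4), there is likewise no lift of $T_0$ through the algebra of a twisted measure-preserving equivalence relation by kernels with bounded absolute row and column sums.

\subsection{Generic Traces}

\begin{thm}\label{meagre}
For $4\le n<\infty$, the traces on $C^*(\F_n)$ that lift through $\ell^1(G)$ for some group $G$ form a meagre subset of $T(C^*(\F_n))$. The hyperlinear ones form a meagre subset of the hyperlinear traces.
\end{thm}

\begin{proof}
For $C\in\mathbb{N}$, let $\Lambda_C$ be the set of traces having a lift through some $L(G)$ that sends each $g_i$ to an element of $\ell^1$-norm at most $C$. If $T_k\to T$ with $T_k\in\Lambda_C$, then the ultraproduct of the corresponding lifts is a lift of $T$. By Lemma \ref{ultra}(2), $T\in\Lambda_C$. So each $\Lambda_C$ is closed, and it suffices to show that the complement of $\bigcup_C\Lambda_C$ is dense.

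Let $T\in T(C^*(\F_n))$. Let $(N,\tau_N)$ be its GNS von Neumann algebra, with generators $y_1,\dots,y_n$. Given $0<\varepsilon<1$, choose a unitary $y_1'\in N$ with $\|y_1-y_1'\|<\varepsilon$ whose spectrum is finite and misses $\{1,-1\}$. Give $N\oplus R$ the trace $(1-\varepsilon)\tau_N\oplus\varepsilon\tau_R$, and let $T_\varepsilon$ be the trace on $C^*(\F_n)$ determined by
\[y_1'\oplus X,\quad y_2\oplus Z,\quad y_3\oplus S,\quad y_4\oplus V,\quad y_i\oplus1\ \ (i>4).\]
Then $T_\varepsilon\to T$ as $\varepsilon\to0$. Since $X$ has spectrum $\{1,-1\}$, the projection $0\oplus1$ is a polynomial in $y_1'\oplus X$. So the $*$-algebra generated by these $n$ unitaries contains $0\oplus\mathscr{A}_0$. A lift of $T_\varepsilon$ through $\ell^1(G)$ would embed that $*$-algebra into $\ell^1(G)$, contrary to Theorem \ref{main}.

If $T$ is hyperlinear then so is $T_\varepsilon$, which gives the second statement.
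\end{proof}

\begin{rmk}\label{limit}
An arbitrary lift through $L(G)$ can be approximated in $\|\cdot\|_2$ by elements of $\C[G]$. The relations in Lemma \ref{relations} then hold up to errors that are small in $\ell^2(G)$. These errors need not be small in $\ell^1(G)$, so \eqref{drop} is lost. Indeed $T_0$ does lift through every group factor, so a counterexample to the question in \cite{cdi} requires a further idea.
\end{rmk}

\section{Uniformity}\label{uniformity}

Fix $\Gamma=\mathrm{SL}_3(\Z)$ and put $P=L(\Gamma)$. By property (T), there are a finite generating set $F\subset\Gamma$ and $\kappa>0$ such that any vector $\xi$ in any unitary representation of $\Gamma$ lies within $\kappa^{-1}\max_{s\in F}\|s\xi-\xi\|$ of an invariant vector. The first half of the next proof is the usual application of property (T) to the basic construction, as in \cite{popacorr}.

\begin{lem}\label{modulus}
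Let $\eta>0$ and $\delta=\kappa\eta/4$. For every unitary $z\in P$ there is a finite set $\mathcal{P}_z$ of $*$-polynomials in variables indexed by $F$ with the following property. Let $M\supset P$ be a tracial von Neumann algebra, and let $a=(a_s)_{s\in F}$ be contractions in $M$ with $\|a_s-u_s\|_2\le\delta$. Then some $p\in\mathcal{P}_z$ satisfies $\|p(a)\|\le1$ and $\|p(a)-z\|_2<\eta$.
\end{lem}

\begin{proof}
First fix $M$ and $a$. Let $N=W^*(1,a)$, with Jones projection $e_N\in L^2\langle M,e_N\rangle$. For any unitary $u\in M$ we have
\[\|ue_N-e_Nu\|_{2,\mathrm{Tr}}=\sqrt2\,\|u-E_N(u)\|_2.\]
So $e_N$ is within $\sqrt2\,\delta/\kappa$ of a vector commuting with $\Gamma$, and hence with $P$. It follows that $\|z-E_N(z)\|_2\le2\delta/\kappa=\eta/2$. Let $\FR{D}$ be the universal unital $C^*$-algebra generated by contractions indexed by $F$. By Kaplansky's density theorem, there is a $*$-polynomial $p$ of norm at most $1$ in $\FR{D}$ with $\|p(a)-z\|_2<\eta$.

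Now let $\FR{C}\subset P$ be the $C^*$-algebra generated by $z$ and the $u_s$. Consider the traces on the full unital free product $\FR{C}*\FR{D}$ that restrict to $\tau$ on $\FR{C}$ and satisfy $\|a_s-u_s\|_2\le\delta$ for $s\in F$. They form a weak-$*$ compact set. By the GNS construction, they are exactly the traces arising from pairs $(M,a)$ as above. The open conditions $\|p(a)-z\|_2<\eta$, with $\|p\|_{\FR{D}}\le1$, cover this set. Take a finite subcover.
\end{proof}

\begin{thm}\label{uniform}
The following are equivalent:
\begin{enumerate}
\item every separable II$_1$-factor embeds into a group factor;
\item for all $n$ and $\varepsilon>0$ there is a $K$ such that every trace on $C^*(\F_n)$ is $(\varepsilon,K)$-sparse;
\item for all $n$ and $\varepsilon>0$ there is a $K$ such that the $(\varepsilon,K)$-sparse traces are weak-$*$ dense in $T(C^*(\F_n))$.
\end{enumerate}
\end{thm}

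\begin{proof}
((1)$\Rightarrow$(2)): Suppose that (2) fails for some $n$ and $\varepsilon$. Put $\eta=\varepsilon/6$ and $\delta=\kappa\eta/4$. Choose commuting, independent Haar unitaries $z_1,z_2,\ldots$ in $P$. Since $\mathcal{P}_{z_m}$ is finite, there is an integer $K_m$ such that, in any group algebra, $p(a)$ is $K_m$-sparse whenever $p\in\mathcal{P}_{z_m}$ and every $a_s$ is $m$-sparse.

Choose a trace $T_m$ on $C^*(\F_n)$ that is not $(\varepsilon,m^4K_m^2)$-sparse. Let $N_m$ be its GNS von Neumann algebra, with generators $y_{m,1},\dots,y_{m,n}$. Let $u$ be the generator of $L(\Z)$, and define Haar unitaries in $N_m\otimes L(\Z)$ by
\[h_{m,0}=1\otimes u,\qquad h_{m,i}=y_{m,i}\otimes u\quad(1\le i\le n).\]
Embed the separable tracial algebra
\[N=P\otimes\bigotimes_{m\ge1}\big(N_m\otimes L(\Z)\big)\]
into $Y^\U$ for some II$_1$-factor $Y$. For each fixed $i$, the $h_{m,i}$ are commuting, independent Haar unitaries. Any two trace-preserving embeddings of a separable abelian von Neumann algebra into $Y^\U$ are unitarily conjugate \cite[Corollary 3.4]{sherman}. So there are unitaries $t_0,\dots,t_n\in Y^\U$ with $t_iz_mt_i^*=h_{m,i}$ for all $m$. Thus
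\begin{equation}\label{six}
y_{m,i}=t_iz_mt_i^*\,t_0z_m^*t_0^*.
\end{equation}
Let $M\subset Y^\U$ be a separable II$_1$-factor containing $N$ and the $t_i$ (Lemma 3.13 of \cite{atkinson}).

Suppose that $M\subset L(G)$. By Kaplansky's theorem, for $m$ large enough each $u_s$, $s\in F$, is within $\delta$ of an $m$-sparse contraction, and each $t_i$ is within $\eta$ of one. By Lemma \ref{modulus}, $z_m$ is then within $\eta$ of a $K_m$-sparse contraction. By \eqref{six}, each $y_{m,i}$ is within $6\eta=\varepsilon$ of an $m^4K_m^2$-sparse contraction. This contradicts the choice of $T_m$, so (1) fails.

\noindent((2)$\Rightarrow$(3)): This is immediate.

\noindent((3)$\Rightarrow$(1)): Every separable II$_1$-factor embeds into a II$_1$-factor with property (T) \cite[Theorem A]{cdi}. So it suffices to embed a factor $M$ with property (T). Such a factor is finitely generated. By the definition in \cite{connesjones}, there are therefore unitaries $y_1,\dots,y_n$ generating $M$ and an $\varepsilon>0$ with the following property: an $M$-bimodule has a nonzero central vector whenever it has a unit vector $\xi$ with $\|y_i\xi-\xi y_i\|\le2\varepsilon$ for all $i$.

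By (3), the trace on $C^*(\F_n)$ determined by the $y_i$ is a limit of $(\varepsilon,K)$-sparse traces, for a fixed $K$. The ultraproduct of their lifts gives an embedding $M\subset\prod_\U L(G_k)$. By Lemma \ref{ultra}(1), there is a countable subgroup $G\subset\prod_\U G_k$ such that each $y_i$ is within $\varepsilon$ of $L(G)$.

Let $\tilde{M}=W^*(M,L(G))$. The unit vector $e_{L(G)}\in L^2\langle\tilde{M},e_{L(G)}\rangle$ commutes with each $y_i$ up to $\sqrt2\,\varepsilon$. So this bimodule has a nonzero $M$-central vector. By Popa's intertwining theorem \cite[Theorem 2.1]{popa}, a nonzero corner of $M$ embeds into a corner of $L(G)$. Enlarge $G$ to a countable ICC group $G'$. Then for some $r>0$, $M$ embeds unitally into
\[L(G')^r\subset\big(L(G')\otimes R\big)^r\cong L(G')\otimes R\cong L(G'\times S_\infty),\]
where $S_\infty$ is the group of finitely supported permutations of $\mathbb{N}$.
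\end{proof}

\begin{cor}\label{matrices}
Each of the following statements implies the next.
\begin{enumerate}
\item Every separable II$_1$-subfactor of $R^\U$ embeds into a group factor.
\item For all $n$ and $\varepsilon>0$ there is a $K$ such that the normalized trace of every finite dimensional representation of $C^*(\F_n)$ is $(\varepsilon,K)$-sparse.
\item Every II$_1$-subfactor of $R^\U$ with property (T) embeds into a group factor.
\end{enumerate}
\end{cor}

\begin{proof}
If (2) fails, then in the first part of the preceding proof we may take every $N_m$ finite dimensional. Since $\Gamma$ is residually finite, $N$ embeds into $R^\U$. Taking $Y=R$, we see that (1) fails. If (2) holds, then the last part of that proof applies to any $M\subset R^\U$ with property (T), because the trace determined by its generators is hyperlinear.
\end{proof}

\section{Failure of Uniqueness}\label{uniqueness}

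The next proof uses the decomposition of free generators by their initial letters, which goes back to Powers \cite{powers} and Haagerup \cite{haagerup}. We apply it on the left and on the right simultaneously. The hypothesis on $M$ makes the two families of projections commute.

\begin{thm}\label{forget}
Let $M$ be a separable II$_1$-factor. Suppose that $M=B\rtimes G$ for a trace-preserving action of a group $G\supset\F_2$, or that $M$ has a Cartan subalgebra whose equivalence relation contains the orbits of a free action of $\F_2$. Then $\alpha_{(C^*_r(\F_{32}),M)}$ is not injective.
\end{thm}

\begin{proof}
Put $n=32$ and fix a copy of $\F_n$ in $\F_2$. Let $u_1,\dots,u_n\in M$ be normalizing unitaries corresponding to $g_1,\dots,g_n$. Nontrivial reduced words in the $u_i$ have trace zero, so they generate a copy of $L(\F_n)$.

Let $\Omega=G$ in the first case, and let $\Omega$ be the equivalence relation in the second \cite{fm}. The abelian algebra $L^\infty(\Omega)$ acts on $L^2(M)$. Left and right multiplication by the $u_i$ normalize it and implement the left and right translation actions of $\F_n$ on $\Omega$. Both actions are free and have measurable fundamental domains. For a group these are sets of coset representatives. For a relation they are obtained by enumerating each equivalence class measurably and selecting the first point of each orbit.

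Let $\Omega_0$ be a fundamental domain for the left action. Let $E_i$ be the indicator function of $\bigcup w\Omega_0$, the union being over the reduced words $w$ that begin with a nonzero power of $g_i$. The $E_i$ are pairwise orthogonal, and $(1-E_i)u_i^k(1-E_i)=0$ for $k\ne0$. Define projections $E'_j\in L^\infty(\Omega)$ in the same way for right multiplication.

Choose a standard semicircular generator $s_i$ of $W^*(u_i)$. Then $\tau(s_i)=0$, $\|s_i\|_2=1$ and $\|s_i\|=2$. Approximating $s_i$ by its Fej\'er means, we get $(1-E_i)s_i(1-E_i)=0$. Hence for any unitary $v\in M$, viewed as a vector in $L^2(M)$,
\[s_iv=\xi_i+\xi_i',\qquad\text{where }\xi_i=E_i(s_iv),\quad\xi_i'=(1-E_i)s_iE_iv.\]
Here $\|\xi_i\|_2\le1$ and $\sum_i\|\xi_i'\|_2^2\le4\sum_i\|E_iv\|_2^2\le4$. In the same way $vs_j=\eta_j+\eta_j'$, with $\eta_j=E'_j\eta_j$, $\|\eta_j\|_2\le1$ and $\sum_j\|\eta_j'\|_2^2\le4$. Since $E_i$ and $E'_j$ commute, the Cauchy--Schwarz inequality gives
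\[\sum_{i,j}|\langle\xi_i,\eta_j\rangle|\le\sum_{i,j}\|E'_j\xi_i\|_2\|E_i\eta_j\|_2\le\Big(\sum_i\|\xi_i\|_2^2\Big)^{1/2}\Big(\sum_j\|\eta_j\|_2^2\Big)^{1/2}\le n.\]

Since $n$ is a power of $2$, there is an orthogonal $n\times n$ matrix $O$ with entries $\pm n^{-1/2}$. Write
\[\langle s_iv,vs_j\rangle=\langle\xi_i,\eta_j\rangle+\langle\xi_i',vs_j\rangle+\langle\xi_i,\eta_j'\rangle.\]
We use the size of the entries of $O$ on the first term, and $\|O\|=1$ on the other two. This gives
\[\Big|\sum_{i,j}O_{ij}\langle s_iv,vs_j\rangle\Big|\le\sqrt n+2\sqrt n+2\sqrt n=5\sqrt n.\]

The $s_i$ form a free semicircular system, so there is an automorphism $\theta$ of $L(\F_n)$ with $\theta(s_i)=\sum_jO_{ij}s_j$ \cite{vdn}. For every unitary $v\in M$,
\[\sum_i\|s_i-v\theta(s_i)v^*\|_2^2\ge2n-10\sqrt n=64-10\sqrt{32}>7.\]
So the inclusion $L(\F_n)\subset M$ and its composition with $\theta$ are not weakly approximately unitarily equivalent. By $\|\cdot\|_2$-density, neither are their restrictions to $C^*_r(\F_n)$. These restrictions induce the same trace.
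\end{proof}

\begin{cor}\label{tits}
Let $M=B\rtimes G$ be a separable II$_1$-factor with $B$ amenable. Suppose that $G$ is amenable or contains $\F_2$; for instance, $G$ is linear or hyperbolic. Then $\alpha_{(\FR{A},M)}$ is injective for every $\FR{A}$ if and only if $M\cong R$.
\end{cor}

\begin{proof}
One direction is Theorem 3.7 of \cite{atkinson}. For the other, Theorem \ref{forget} forces $G$ to be amenable, and then $M\cong R$ by \cite{connes}.
\end{proof}

\section{Open Questions}\label{oq}

By Corollary \ref{matrices}, a negative answer to our first question would produce a separable subfactor of $R^\U$ that embeds into no group factor.

\begin{quest}
Given $n$ and $\varepsilon>0$, is there a $K$ such that the trace of every $n$-tuple of unitary matrices, of any size, is $(\varepsilon,K)$-sparse?
\end{quest}

\noindent Theorem \ref{meagre} does not rule out that the traces with an absolutely convergent lift are dense.

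\begin{quest}
Are the traces that lift through group factors weak-$*$ dense in $T(C^*(\F_n))$ for every $n$?
\end{quest}

\noindent Finally, one may ask how much of the structure in Corollary \ref{tits} is needed.

\begin{quest}
Is $R$ the only separable II$_1$-subfactor $M$ of $R^\U$, up to isomorphism, for which $\alpha_{(\FR{A},M)}$ is injective for every $\FR{A}$?
\end{quest}

\begin{thebibliography}{99}

\bibitem{atkinson} S. Atkinson, \emph{Convex sets associated to $C^*$-algebras}, J. Funct. Anal. 271 (2016).

\bibitem{bcm} A. J. Berrick, I. Chatterji and G. Mislin, \emph{From acyclic groups to the Bass conjecture for amenable groups}, Math. Ann. 329 (2004).

\bibitem{entangler} J. Chen, R. Duan, Z. Ji, M. Ying and J. Yu, \emph{Existence of universal entangler}, arXiv:0704.1473.

\bibitem{minent} J. Chen, Z. Ji, D. W. Kribs, B. Zeng and F. Zhang, \emph{Minimum entangling power is close to its maximum}, arXiv:1210.1296.

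\bibitem{cdi} I. Chifan, D. Drimbe and A. Ioana, \emph{Embedding universality for II$_1$ factors with property (T)}, Adv. Math. 417 (2023), 108934.

\bibitem{connes} A. Connes, \emph{Classification of injective factors}, Ann. of Math. 104 (1976).

\bibitem{connesjones} A. Connes and V. Jones, \emph{Property T for von Neumann algebras}, Bull. London Math. Soc. 17 (1985).

\bibitem{fghs} I. Farah, I. Goldbring, B. Hart and D. Sherman, \emph{Existentially closed II$_1$ factors}, arXiv:1310.5138.

\bibitem{fm} J. Feldman and C. C. Moore, \emph{Ergodic equivalence relations, cohomology, and von Neumann algebras I, II}, Trans. Amer. Math. Soc. 234 (1977).

\bibitem{haagerup} U. Haagerup, \emph{An example of a non nuclear $C^*$-algebra, which has the metric approximation property}, Invent. Math. 50 (1979).

\bibitem{kashin} B. S. Kashin, \emph{Diameters of some finite-dimensional sets and classes of smooth functions}, Izv. Akad. Nauk SSSR Ser. Mat. 41 (1977).

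\bibitem{lafforgue} V. Lafforgue, \emph{K-th\'eorie bivariante pour les alg\`ebres de Banach et conjecture de Baum--Connes}, Invent. Math. 149 (2002).

\bibitem{ma} M. Ma, \emph{Embeddings of ultraproducts into group von Neumann algebras}, arXiv:2611.04926.

\bibitem{ozawa} N. Ozawa, \emph{There is no separable universal II$_1$-factor}, Proc. Amer. Math. Soc. 132 (2004).

\bibitem{popacorr} S. Popa, \emph{Correspondences}, INCREST preprint, 1986.

\bibitem{popa} S. Popa, \emph{Strong rigidity of II$_1$ factors arising from malleable actions of $w$-rigid groups, I}, Invent. Math. 165 (2006).

\bibitem{powers} R. T. Powers, \emph{Simplicity of the $C^*$-algebra associated with the free group on two generators}, Duke Math. J. 42 (1975).

\bibitem{sherman} D. Sherman, \emph{Notes on automorphisms of ultrapowers of II$_1$ factors}, Studia Math. 195 (2009).

\bibitem{vdn} D. Voiculescu, K. Dykema and A. Nica, \emph{Free Random Variables}, CRM Monograph Series 1, Amer. Math. Soc., 1992.

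\bibitem{yu} G. Yu, \emph{Projections in reduced group $C^*$-algebras with prescribed trace values in $(0,1)$}, arXiv:2610.35674.

\bibitem{zalesskii} A. E. Zalesskii, \emph{On a problem of Kaplansky}, Soviet Math. Dokl. 13 (1972).

\end{thebibliography}

\end{document}
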